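\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\T}{\mathrm T}
\newcommand{\PP}{\mathrm P}
\newcommand{\Y}{\mathrm Y}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\Mar}{\mathrm{Mar}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Multipliers on multiscale Zygmund sets]{A short proof of the endpoint theorem for multipliers on multiscale Zygmund sets}
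\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakas, Ciccone, Di Plinio, Fraccaroli, Parissis and Vitturi proved that the H\"ormander--Mihlin multipliers singular on a closed null set $\Xi\subset\R$ satisfy a weak-type modular estimate on an Orlicz space $L^2\subseteq X\subseteq L^1$, with submultiplicative Young function, precisely when $\Xi$ obeys Zygmund's inequality for $X$ uniformly over all scales. We give a short proof of this theorem, with the same quantitative bounds, and of its counterpart for Marcinkiewicz multipliers.

The proof is a Calder\'on--Zygmund decomposition in which the average over an interval $I$ is replaced by the Fourier multiplier with symbol $(1+|I|\operatorname{dist}(\xi,\Xi))^{-1}$. It needs no wave packets, frequency decomposition or sparse bounds, and it uses one derivative of the symbol. It also gives a form of the characterization in which the Young function need not be submultiplicative.
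\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

Fix a \emph{singular set} $\Xi$, that is, a nonempty closed subset of $\R$ of measure zero, and put
\[
\delta(\xi)\coloneqq\operatorname{dist}(\xi,\Xi).
\]
Fix also an integer $M\geq1$. We study the operators $\T_mf\coloneqq(m\widehat f\,)^\vee$ whose symbols $m\in C^M(\R\setminus\Xi)$ satisfy
\begin{equation}\label{e:hm}
\|m\|_{\HM(\Xi)}\coloneqq\max_{0\leq j\leq M}\ \sup_{\xi\notin\Xi}\ \delta(\xi)^j|m^{(j)}(\xi)|<\infty.
\end{equation}
For $\Xi=\{0\}$ these are the classical H\"ormander--Mihlin multipliers, which are of weak type $(1,1)$. For general $\Xi$, the substitute for this estimate was determined by Bakas, Ciccone, Di Plinio, Fraccaroli, Parissis and Vitturi \cite{BCDFPV}. The aim of this note is to prove their theorem by elementary means. We need two definitions in order to state it.

\begin{definition}[Orlicz spaces and modular estimates]
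Let $\Y:[0,\infty)\to[0,\infty)$ be continuous, convex and strictly increasing, with $\Y(0)=0$. We denote by $X$ the corresponding Orlicz space on $[0,1]$, with norm
\[
\|f\|_X\coloneqq\inf\Big\{t>0:\ \int_0^1\Y(|f|/t)\leq1\Big\}.
\]
We call $\Y$ \emph{submultiplicative}, with constant $\kappa\geq1$, if $\Y(st)\leq\kappa\Y(s)\Y(t)$ for all $s,t>0$. The behavior of $\Y$ near the origin is measured by
\[
\beta(X)\coloneqq\sup\big\{t\,\Y(t)^{-1/2}:\ 0<\Y(t)\leq1\big\}.
\]
Let $L_0^\infty(\R)$ be the class of bounded functions with compact support. For an operator $\T$, we write $[\T]_X$ for the least $K\in[0,\infty]$ such that
\[
|\{x\in\R:\ |\T f(x)|>\lambda\}|\leq K\int_\R\Y\Big(\frac{|f|}{\lambda}\Big),\qquad f\in L_0^\infty(\R),\quad\lambda>0.
\]
\end{definition}

\begin{definition}[Zygmund constants]
For $\K\subset\Z$, let $\ZZ(X,\K)\in[0,\infty]$ be the best constant in the inequality
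\begin{equation}\label{e:zyg}
\Big(\sum_{k\in\K}|\widehat f(k)|^2\Big)^{1/2}\leq\ZZ(X,\K)\,\|f\|_X,\qquad f\in X.
\end{equation}
The \emph{multiscale Zygmund constant} of a set $A\subset\R$ is
\[
\ZZ^\star(X,A)\coloneqq\sup_{n\in\Z}\ZZ(X,\lfloor2^nA\rfloor),\qquad\lfloor2^nA\rfloor\coloneqq\{\lfloor2^n\xi\rfloor:\ \xi\in A\}.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem A]{BCDFPV}}]\label{t:A}
Let $\Y$ be submultiplicative. Assume that $L^2(0,1)\subseteq X$ or, more generally, that $\beta(X)<\infty$. Then, for every singular set $\Xi$,
\begin{equation}\label{e:A}
\frac{1}{C\,\Y\big(1/\ZZ^\star(X,\Xi)\big)}\leq\sup\big\{[\T_m]_X:\ \|m\|_{\HM(\Xi)}=1\big\}\leq C\,\Y\big(\ZZ^\star(X,\Xi)\big).
\end{equation}
The constant $C$ depends only on $M$, $\kappa$ and an upper bound for $\Y(2)$. When $\ZZ^\star(X,\Xi)=\infty$, all three terms are infinite.
\end{theorem}

\begin{remark}[On the hypotheses]
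The statement in \cite{BCDFPV} assumes, for some $1<p<\infty$, a bound on $B_p(X)^p\coloneqq\int_0^1s^{p-1}\Y(1/s)\dd s$. Since $\Y(2)\leq p2^pB_p(X)^p$, that assumption controls our constant. The inclusion $L^2\subseteq X$ appears in the abstract of \cite{BCDFPV} and is not repeated in the theorem. Some such condition is needed: by Proposition~\ref{p:beta}, \eqref{e:A} fails for $\Xi=\Z$ whenever $\Y$ is submultiplicative and $\beta(X)=\infty$, for instance when $X=L^4$. Thus Theorem~\ref{t:A} covers every submultiplicative $\Y$ for which its conclusion is true.
\end{remark}

\subsection{Main results}
We obtain the upper bound in \eqref{e:A} from an $L^2$ estimate outside an exceptional set. The set is the same for all symbols and all singular sets.

\begin{theorem}\label{t:B}
Let $\beta(X)<\infty$ and $f\in L_0^\infty(\R)$. There is a set $E\subset\R$, depending only on $f$ and $\Y$, such that $|E|\leq2\int_\R\Y(|f|)$ and
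\begin{equation}\label{e:B}
\|\T_mf\|_{L^2(\R\setminus E)}\lesssim\big(\ZZ^\star(X,\Xi)+\beta(X)\big)\,\|m\|_{\HM(\Xi)}\Big(\int_\R\Y(|f|)\Big)^{1/2}
\end{equation}
for all $\Xi$ and $m$. The implied constant is absolute, and $M=1$ suffices.
\end{theorem}

Submultiplicativity plays no role here. It can also be removed from the characterization, provided the constant is placed inside the Young function. The upper and lower bounds then match.

\begin{corollary}\label{c:sharp}
Let $\beta(X)<\infty$, and let $A(X,\Xi)$ be the infimum of those $A>0$ for which
\[
|\{|\T_mf|>\lambda\}|\leq\int_\R\Y\Big(\frac{A|f|}{\lambda}\Big)
\]
whenever $\|m\|_{\HM(\Xi)}\leq1$, $f\in L_0^\infty(\R)$ and $\lambda>0$. Then $A(X,\Xi)$ is comparable to $\ZZ^\star(X,\Xi)$, with constants depending only on $M$ and $\Y$.
\end{corollary}

\subsection{Marcinkiewicz multipliers and lacunary examples}
Let $\Omega_\Xi$ be the family of components of $\R\setminus\Xi$, and define
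\begin{align*}
\|m\|_{\Mar(\Xi)}&\coloneqq\|m\|_\infty+\sup_{\omega\in\Omega_\Xi}\operatorname{Var}_\omega(m),\\
\ZZ^{\star\star}(X,\Xi)&\coloneqq\sup\ZZ^\star\big(X,\{p_\omega:\omega\in\Omega_\Xi\}\big),
\end{align*}
where the last supremum runs over all choices of one point $p_\omega\in\overline\omega$ for each $\omega$. Since \eqref{e:B} is a norm estimate on a fixed set, it can be averaged over symbols. This gives the second characterization of \cite{BCDFPV}.

\begin{corollary}[{\cite[Corollary E.1]{BCDFPV}}]\label{c:mar}
Theorem~\ref{t:A} remains true with $\Mar(\Xi)$ in place of $\HM(\Xi)$ and $\ZZ^{\star\star}$ in place of $\ZZ^\star$.
\end{corollary}

If $\Xi$ is lacunary of order $\tau$, then $\ZZ^{\star\star}(L\log^{\tau/2}L,\Xi)$ is finite by the inequalities of Zygmund \cite{Zyg} and Bonami \cite{Bon}; see \cite[\S1]{BCDFPV}. Corollary~\ref{c:mar} therefore includes the endpoint bounds for Marcinkiewicz multipliers due to Tao and Wright \cite{TW} for $\tau=1$, and to Bakas, Ciccone, Parissis and Vitturi \cite{BCPV} for general $\tau$.

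\subsection{Earlier work and the method of proof}
To our knowledge, the only previous proof of Theorem~\ref{t:A} is the original one. There, the multiplier is first reduced to sums of wave packets. A projection lemma based on Gabor expansions and a series of tail estimates lead to bounds over stopping collections. These are iterated into a sparse bound, from which the modular estimate is derived. That route also yields sparse and weighted inequalities, which we do not reprove; see Kr\'ol \cite{Krol} for a recent application of them. In the lacunary case, the proofs in \cite{TW,BCPV} and the recent variant of Bakas and Parissis \cite{BP} rest on a square function characterization of $L\log^{1/2}L$ or of its higher order analogues.

The idea of keeping the frequencies near $\Xi$ in the good part of a Calder\'on--Zygmund decomposition comes from Nazarov, Oberlin and Thiele \cite{NOT}. Orlicz space versions of it are used in \cite{BCPV} and in the projection lemma of \cite[\S3.2]{BCDFPV}. The outline of our argument is that of Duong and McIntosh \cite{DM} and of Blunck and Kunstmann \cite{BK}, who replace averages by an approximate identity suited to the operator. Estimating spatial decay through Plancherel's theorem goes back to H\"ormander \cite{Hor}.

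The simplification comes from the choice of approximate identity. At unit scale it is the multiplier with symbol
\[
\rho\coloneqq\frac1{1+\delta},
\]
a resolvent of the operator $\T_\delta$. The factor $1-\rho=\delta\rho$ cancels the growth of $m'$ near $\Xi$. As a result, both $\rho$ and $m(1-\rho)$ are Lipschitz on the whole line, with derivatives $O(\rho)$. On the other hand, $\|\rho\widehat f\|_2$ is controlled by a single application of \eqref{e:zyg}. These two facts handle the good and the bad part together, and there is no sum over frequency scales.

\subsection*{Structure of the article}
Section~\ref{s:not} fixes notation and proves two elementary lemmas. The key estimate is Lemma~\ref{l:split} in Section~\ref{s:split}. Section~\ref{s:upper} deduces Theorem~\ref{t:B} and the upper bound in \eqref{e:A}. Section~\ref{s:lower} proves the lower bound, which completes Theorem~\ref{t:A} and Corollary~\ref{c:sharp}. Section~\ref{s:mar} treats Marcinkiewicz multipliers.

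\section{Notation and background material}\label{s:not}

\subsection{Recurring notation}
We use $\widehat f(\xi)=\int f(x)\e^{-2\pi ix\xi}\dd x$, and extend functions on $[0,1]$ by zero. Constants implied by $\lesssim$ are absolute unless we say otherwise. If $I$ is an interval with left endpoint $a_I$ and center $c_I$, then $2I$ is the concentric interval of twice the length, and
\[
\langle f\rangle_{X,I}\coloneqq\|f(a_I+|I|\,\cdot)\|_X,\qquad w_I(x)\coloneqq1+\frac{|x-c_I|}{|I|}.
\]
For $\ell\in2^\Z$, replacing $(\Xi,m)$ by $(\ell\Xi,m(\cdot/\ell))$ does not change the norms of the symbol, the constants $\ZZ^\star$ and $\ZZ^{\star\star}$, or the constant in any of the modular estimates above. We refer to this as \emph{rescaling}.

\subsection{Young functions}
Convexity gives $\Y(\theta t)\leq\theta\Y(t)$ for $0\leq\theta\leq1$. Testing \eqref{e:zyg} on a single character shows that
\begin{equation}\label{e:Zlow}
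\ZZ^\star(X,\Xi)\geq\Y^{-1}(1)\geq\min\{1,1/\Y(2)\}.
\end{equation}
If $\Y$ is submultiplicative, then it is doubling:
\begin{equation}\label{e:doub}
\Y(2t)\leq\kappa\Y(2)\Y(t),\qquad t>0.
\end{equation}
The following lemma serves only to relate the hypotheses of Theorem~\ref{t:A} to each other.

\begin{lemma}\label{l:young}
Let $\Y$ be submultiplicative. Either $\beta(X)\leq\kappa$, or else $\beta(X)=\infty$ and $X$ embeds continuously in $L^q(0,1)$ for some $q>2$. In particular, $L^2(0,1)\subseteq X$ implies $\beta(X)\leq\kappa$.
\end{lemma}

\begin{proof}
Note that $\kappa\Y(1)\geq1$. Suppose first that $t^2\leq\kappa\Y(t)$ for all $t\in(0,1)$. If $t\geq1$ and $\Y(t)\leq1$, convexity gives $t\leq\kappa\Y(t)$, and so $t^2\leq\kappa^2\Y(t)$. Hence $\beta(X)\leq\kappa$.

Otherwise $\kappa\Y(s)=s^q$ for some $s\in(0,1)$ and $q>2$. Then $\kappa\Y(s^j)\leq s^{qj}$ for all $j\geq1$, so $\beta(X)=\infty$. Moreover $\Y(1)\leq\kappa\Y(s^j)\Y(s^{-j})\leq s^{qj}\Y(s^{-j})$. By monotonicity, $\Y(t)\geq ct^q$ for all $t\geq1$ and some $c>0$, which gives the embedding.
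\end{proof}

\subsection{Sums of localized functions}
The next lemma is known. A version of it is stated in \cite[\S3.1]{BCDFPV}, following Muscalu, Tao and Thiele \cite{MTT}. We include the usual duality proof.

\begin{lemma}\label{l:sum}
Let $\mathcal I$ be a family of pairwise disjoint intervals, and suppose that $\|w_IF_I\|_2\leq|I|^{1/2}$ for each $I\in\mathcal I$. Then
\[
\Big\|\sum_{I\in\mathcal I}|F_I|\Big\|_2\lesssim\Big(\sum_{I\in\mathcal I}|I|\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\|h\|_2=1$ and $H\coloneqq(\mathcal M(|h|^2))^{1/2}$, where $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator. Splitting the line into dyadic annuli around $I$ gives $\int|h|^2w_I^{-2}\lesssim|I|\inf_IH^2$. By the Cauchy--Schwarz inequality,
\[
\int|F_Ih|\leq|I|^{1/2}\|h/w_I\|_2\lesssim|I|\inf_IH\leq\int_IH.
\]
Let $U$ be the union of the intervals. The weak $(1,1)$ inequality for $\mathcal M$ gives $|\{H>t\}|\lesssim t^{-2}$, and therefore
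\[
\sum_{I\in\mathcal I}\int|F_Ih|\lesssim\int_UH\lesssim\int_0^\infty\min\{|U|,t^{-2}\}\dd t=2|U|^{1/2}.\qedhere
\]
\end{proof}

\section{The resolvent splitting}\label{s:split}

For an interval $I$, let $\PP_I$ be the Fourier multiplier with symbol $(1+|I|\delta)^{-1}$.

\begin{lemma}[Splitting]\label{l:split}
Let $I$ be a dyadic interval, let $f$ be bounded and vanish outside $I$, and let $\|m\|_{\HM(\Xi)}\leq1$. Then
\[
\|w_I\PP_If\|_{L^2(\R)}+\|w_I\T_m(f-\PP_If)\|_{L^2(\R\setminus2I)}\lesssim\ZZ^\star(X,\Xi)\,|I|^{1/2}\langle f\rangle_{X,I}.
\]
\end{lemma}

\begin{proof}
By translation and rescaling, we may assume that $I=[-\frac12,\frac12)$. Then $w_I(x)=1+|x|$ and $\PP_I=\T_\rho$ with $\rho=(1+\delta)^{-1}$. Put
\[
N\coloneqq\ZZ^\star(X,\Xi)\langle f\rangle_{X,I},\qquad\mathcal U\coloneqq\{u\text{ measurable}:\ |u|\leq|f|\},
\]
and assume that $N<\infty$. Observe that $u\in\mathcal U$ implies $2xu\in\mathcal U$.

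\smallskip
\emph{Step 1: the Zygmund property.} We claim that
\begin{equation}\label{e:key}
\|\rho\,\widehat u\|_2\lesssim N,\qquad u\in\mathcal U.
\end{equation}
Let $\K=\lfloor\Xi\rfloor$. Applying \eqref{e:zyg} to $\e^{-2\pi itx}u(x-\frac12)$ gives $\sum_{k\in\K}|\widehat u(k+t)|^2\leq N^2$ for every $t\in\R$. Each $\xi\in\R$ lies within $1+\delta(\xi)$ of some $k\in\K$, and for this $k$ we have $\rho(\xi)\leq2(1+|\xi-k|)^{-1}$. Hence
\[
\int_\R\rho^2|\widehat u|^2\leq4\sum_{k\in\K}\int_\R\frac{|\widehat u(\xi)|^2}{(1+|\xi-k|)^2}\dd\xi
=4\int_\R\sum_{k\in\K}|\widehat u(k+t)|^2\frac{\dd t}{(1+|t|)^2}\leq8N^2.
\]

\smallskip
\emph{Step 2: the good part.} If $a$ is bounded and Lipschitz on $\R$ and $u\in\mathcal U$, then $a\widehat u$ belongs to the Sobolev space $W^{1,2}(\R)$. The product rule gives the identity
\begin{equation}\label{e:comm}
x\,\T_au=\T_a(xu)+\frac i{2\pi}\T_{a'}u
\end{equation}
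in $L^2(\R)$. Since $\delta$ is $1$-Lipschitz, $\rho$ is Lipschitz and $|\rho'|\leq\rho^2\leq\rho$ almost everywhere. By \eqref{e:comm}, Plancherel's theorem and \eqref{e:key},
\[
\|w_I\T_\rho f\|_2\leq\|\T_\rho f\|_2+\|\T_\rho(xf)\|_2+\|\T_{\rho'}f\|_2\lesssim N.
\]

\smallskip
\emph{Step 3: the bad part.} We have $\T_m(f-\PP_If)=\T_bf$, where $b\coloneqq m(1-\rho)=m\delta\rho$ off $\Xi$ and $b\coloneqq0$ on $\Xi$. Clearly $|b|\leq\min\{1,\delta\}$. Off $\Xi$, the function $b$ is locally Lipschitz and
\begin{equation}\label{e:bprime}
|b'|\leq|m'|\delta\rho+|m||\rho'|\leq2\rho\qquad\text{almost everywhere}.
\end{equation}
If an interval $[\xi,\eta]$ meets $\Xi$, then $|b(\xi)-b(\eta)|\leq\delta(\xi)+\delta(\eta)\leq\eta-\xi$. So $b$ is Lipschitz on all of $\R$, and \eqref{e:bprime} holds almost everywhere on $\R$ because $\Xi$ is null. Now set
\[
S\coloneqq\sup_{u\in\mathcal U}\|x\,\T_bu\|_{L^2(|x|\geq1)}.
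\]
By \eqref{e:comm}, $S\lesssim\|f\|_2<\infty$. For $u\in\mathcal U$, the fact that $2xu\in\mathcal U$ gives
\[
\|\T_b(xu)\|_{L^2(|x|\geq1)}\leq\|x\,\T_b(xu)\|_{L^2(|x|\geq1)}\leq S/2,
\]
while \eqref{e:bprime} and \eqref{e:key} give $\|\T_{b'}u\|_2\lesssim N$. Inserting these two bounds in \eqref{e:comm}, we find $S\leq S/2+CN$ with $C$ absolute. Thus $S\lesssim N$. Since $w_I(x)\leq2|x|$ for $|x|\geq1$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{t:B} and of the upper bounds}\label{s:upper}

In this section we abbreviate $Z\coloneqq\ZZ^\star(X,\Xi)$ and $\beta\coloneqq\beta(X)$.

\subsection{Proof of Theorem~\ref{t:B}}
Let $\mathcal I$ be the family of maximal dyadic intervals $I$ with $\int_I\Y(|f|)>|I|$, and let $E\coloneqq\bigcup_{I\in\mathcal I}2I$. The intervals of $\mathcal I$ are pairwise disjoint, so
\begin{equation}\label{e:pack}
\tfrac12|E|\leq\sum_{I\in\mathcal I}|I|\leq\int_\R\Y(|f|).
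\end{equation}
By maximality $\int_I\Y(|f|)\leq2|I|$, and hence $\langle f\rangle_{X,I}\leq2$ by convexity. Write $f_I\coloneqq f\ind_I$ and $f_0\coloneqq f-\sum_If_I$. The Lebesgue differentiation theorem shows that $\Y(|f_0|)\leq1$ almost everywhere, so that
\begin{equation}\label{e:f0}
\|f_0\|_2^2\leq\beta^2\int_\R\Y(|f|).
\end{equation}

Now let $Z<\infty$ and $\|m\|_{\HM(\Xi)}\leq1$. Put $g_I\coloneqq\PP_If_I$ and $r_I\coloneqq\T_m(f_I-g_I)$. Lemmas~\ref{l:split} and~\ref{l:sum} yield
\begin{equation}\label{e:both}
\Big\|\sum_{I\in\mathcal I}|g_I|\Big\|_2+\Big\|\sum_{I\in\mathcal I}|r_I|\ind_{\R\setminus2I}\Big\|_2\lesssim Z\Big(\sum_{I\in\mathcal I}|I|\Big)^{1/2}.
\end{equation}
In particular $\sum_Ig_I$ converges in $L^2(\R)$, as does $\sum_If_I$. Therefore
\[
\T_mf=\T_m\Big(f_0+\sum_{I\in\mathcal I}g_I\Big)+\sum_{I\in\mathcal I}r_I
\]
in $L^2(\R)$. The operator $\T_m$ is a contraction on $L^2(\R)$, and $r_I=r_I\ind_{\R\setminus2I}$ outside $E$. So \eqref{e:B} follows from \eqref{e:pack}, \eqref{e:f0} and \eqref{e:both}.\qed

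\subsection{The upper bounds in Theorem~\ref{t:A} and Corollary~\ref{c:sharp}}\label{ss:upper}
Let $Z<\infty$ and $\|m\|_{\HM(\Xi)}\leq1$. Apply Theorem~\ref{t:B} to $F\coloneqq(Z+\beta)f/\lambda$. By Chebyshev's inequality,
\begin{equation}\label{e:cheb}
|\{|\T_mf|>\lambda\}|\leq|E|+\frac{\|\T_mF\|_{L^2(\R\setminus E)}^2}{(Z+\beta)^2}\lesssim\int_\R\Y\Big(\frac{(Z+\beta)|f|}{\lambda}\Big).
\end{equation}
Convexity allows us to move the implied constant inside $\Y$. Hence $A(X,\Xi)\lesssim Z+\beta$, and by \eqref{e:Zlow} this is at most a multiple of $Z$ depending only on $\Y$.

Under the hypotheses of Theorem~\ref{t:A}, Lemma~\ref{l:young} gives $\beta\leq\kappa$, and \eqref{e:cheb} gives $[\T_m]_X\lesssim\kappa\Y(Z+\kappa)$. By \eqref{e:Zlow} and \eqref{e:doub}, this is at most $C\Y(Z)$.\qed

\section{Upper bounds for the Zygmund constant}\label{s:lower}

We test the modular estimate on sums of bumps, as in \cite[\S9]{BCDFPV}, but with random signs. Fix a smooth $\psi\geq0$ supported in $[-\frac1{30},\frac1{30}]$ with $\int\psi=1$. Then $|\psi^\vee-1|\leq\frac{2\pi}{30}\leq\frac14$ on $[-1,1]$. For a finite set $\K\subset\Z$ and signs $\eps=(\eps_k)_{k\in\K}$, define
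\[
m_\eps(\xi)\coloneqq\sum_{k\in\K}\eps_k\psi(\xi-k).
\]
If $\K\subset\lfloor\Xi\rfloor$, then $\delta\leq2$ on the support of $m_\eps$, and so
\begin{equation}\label{e:C0}
\|m_\eps\|_{\HM(\Xi)}\leq C_0\coloneqq\max_{0\leq j\leq M}2^j\|\psi^{(j)}\|_\infty.
\end{equation}
For $f$ supported in $[0,1]$ and $x\in[0,1]$, put $f_x(y)\coloneqq\psi^\vee(x-y)f(y)$. Writing $\T_{m_\eps}$ as a convolution, we get
\begin{equation}\label{e:test}
\T_{m_\eps}f(x)=\sum_{k\in\K}\eps_k\e^{2\pi ikx}\widehat{f_x}(k),\qquad|f_x-f|\leq\tfrac14|f|.
\end{equation}

\begin{lemma}\label{l:test}
Let $\K\subset\Z$ be finite and nonempty, and let $z\coloneqq\ZZ(X,\K)$. There exist signs $\eps$ and a bounded function $f$ supported in $[0,1]$ such that
\[
\int_0^1\Y(|f|)\leq1,\qquad|\{|\T_{m_\eps}f|>z/4\}|\geq\tfrac3{16}.
\]
\end{lemma}

\begin{proof}
We have $0<z<\infty$, since $\K$ is finite and $X$ embeds in $L^1$. Choose $f$ with $\|f\|_X\leq1$ and $\|\widehat f\|_{\ell^2(\K)}>3z/4$. After truncation we may assume that $f$ is bounded. By \eqref{e:test} and the definition of $z$,
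\[
\|\widehat{f_x}\|_{\ell^2(\K)}>3z/4-z\|f_x-f\|_X\geq z/2,\qquad x\in[0,1].
\]
Let the signs be independent and uniformly distributed. Any sum $R=\sum_k\eps_kc_k$ with complex coefficients, not all zero, satisfies $\mathbb E|R|^2=\|c\|_{\ell^2}^2$ and $\mathbb E|R|^4\leq3\|c\|_{\ell^2}^4$. The Paley--Zygmund inequality then shows that $|R|>\frac12\|c\|_{\ell^2}$ with probability at least $(\frac34)^2\cdot\frac13=\frac3{16}$. So, for each $x\in[0,1]$, we have $|\T_{m_\eps}f(x)|>z/4$ with probability at least $\frac3{16}$. Integrating in $x$ produces the required signs.
\end{proof}

\subsection{The lower bounds in Theorem~\ref{t:A} and Corollary~\ref{c:sharp}}\label{ss:lower}
The constant $\ZZ^\star(X,\Xi)$ is the supremum of $z=\ZZ(X,\K)$ over all $n\in\Z$ and all finite nonempty $\K\subset\lfloor2^n\Xi\rfloor$. Fix such $n$ and $\K$. By rescaling we may take $n=0$. Let $f$ and $\eps$ be given by Lemma~\ref{l:test}.

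Let $K$ be the middle term of \eqref{e:A}. By \eqref{e:C0} we have $[\T_{m_\eps/C_0}]_X\leq K$. Using submultiplicativity and then \eqref{e:doub},
\[
\frac3{16}\leq K\int_0^1\Y\Big(\frac{4C_0|f|}{z}\Big)\leq\kappa K\,\Y\Big(\frac{4C_0}z\Big)\leq CK\,\Y\Big(\frac1z\Big).
\]
Taking the supremum over $z$ completes the proof of Theorem~\ref{t:A}.

In the same way, if $A$ is admissible in Corollary~\ref{c:sharp}, then $\frac3{16}\leq\int_0^1\Y(\theta|f|)$ with $\theta\coloneqq4C_0A/z$. When $\theta\leq1$, the integral is at most $\theta$ by convexity. Hence $\theta\geq\frac3{16}$ in all cases, and $\ZZ^\star(X,\Xi)\lesssim C_0A(X,\Xi)$.\qed

\subsection{Necessity of the condition on the Young function}
The following observation is not used in any of the proofs.

\begin{proposition}\label{p:beta}
Let $\Y$ be submultiplicative with $\beta(X)=\infty$, and let $\Xi=\Z$. Then $\ZZ^\star(X,\Xi)<\infty$, but the middle term $K$ of \eqref{e:A} is infinite.
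\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{l:young} and Bessel's inequality. For the second, let $L$ be a power of $2$ and $\K=\{0,\dots,L-1\}$. The Rudin--Shapiro construction \cite{Rud} provides signs $\eps_k$ such that $f(x)\coloneqq L^{-1/2}\sum_{k\in\K}\eps_k\e^{2\pi ikx}\ind_{[0,1]}(x)$ satisfies $|f|\leq\sqrt2$. By \eqref{e:test} and the inequalities of Cauchy--Schwarz and Bessel,
\[
\Big|\T_{m_\eps}f(x)-L^{-1/2}\sum_{k\in\K}\e^{2\pi ikx}\Big|\leq\sqrt L\,\|f_x-f\|_2\leq\frac{\sqrt L}4,\qquad x\in[0,1].
\]
For $0\leq x\leq\frac1{6L}$, each exponential has real part greater than $\frac12$, so $|\T_{m_\eps}f(x)|>\sqrt L/4$. Consequently $\frac1{6L}\leq K\,\Y(4\sqrt2\,C_0/\sqrt L)$ for every such $L$. If $K$ were finite, monotonicity would give $\Y(t)\geq ct^2$ for small $t$ and some $c>0$. This contradicts $\beta(X)=\infty$.
\end{proof}

\section{Proof of Corollary~\ref{c:mar}}\label{s:mar}

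\subsection{The upper bound}
We first check that $\ZZ^\star(X,\Xi)\leq\ZZ^{\star\star}(X,\Xi)$. Let $\xi\in\Xi$ and $n\in\Z$. Since $\Xi$ is null, the interval $(\xi,2^{-n}(\lfloor2^n\xi\rfloor+1))$ meets some $\omega\in\Omega_\Xi$. The left endpoint $p$ of $\omega$ then satisfies $\lfloor2^np\rfloor=\lfloor2^n\xi\rfloor$. So the claim follows by choosing $p_\omega$ to be the left endpoint of $\omega$ whenever that endpoint is finite.

By the argument of \S\ref{ss:upper}, it is now enough to prove \eqref{e:B} with $\Mar(\Xi)$ and $\ZZ^{\star\star}$ in place of $\HM(\Xi)$ and $\ZZ^\star$. We use the classical representation of a function of bounded variation as an average of step functions. After taking real and imaginary parts and using the Jordan decomposition on each component, we may assume that $0\leq m\leq1$ and that $m$ is nondecreasing on each $\omega\in\Omega_\Xi$. Then
\[
m=\int_0^1m_t\dd t,\qquad m_t\coloneqq\ind_{\{m>t\}}.
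\]
Fix $t$. For each $\omega$ there is a point $p_\omega\in\overline\omega$ such that $m_t$ is locally constant on $\omega\setminus\{p_\omega\}$. The set $\Xi_t\coloneqq\Xi\cup\{p_\omega:\omega\in\Omega_\Xi\}$ is closed and null, and
\[
\|m_t\|_{\HM(\Xi_t)}\leq1,\qquad\ZZ^\star(X,\Xi_t)\leq2\ZZ^{\star\star}(X,\Xi).
\]
The set $E$ of Theorem~\ref{t:B} does not depend on $t$. If $\|h\|_2=1$ and $h$ vanishes on $E$, the theorems of Plancherel and Fubini give
\[
|\langle\T_mf,h\rangle|\leq\int_0^1|\langle\T_{m_t}f,h\rangle|\dd t\lesssim\big(\ZZ^{\star\star}(X,\Xi)+\beta(X)\big)\Big(\int_\R\Y(|f|)\Big)^{1/2},
\]
which is the required estimate.

\subsection{The lower bound}
Choose points $p_\omega\in\overline\omega$. After rescaling, let $\K$ be a finite subset of $\{\lfloor p_\omega\rfloor:\omega\in\Omega_\Xi\}$. Suppose that the bump centered at $k=\lfloor p_{\omega'}\rfloor$ meets a component $\omega\neq\omega'$. Since $p_{\omega'}\notin\omega$, an endpoint of $\omega$ lies within distance $1$ of $k$. Each $\omega$ therefore meets at most seven of the bumps, and $\|m_\eps\|_{\Mar(\Xi)}\lesssim1$. The argument of \S\ref{ss:lower} applies with this bound in place of \eqref{e:C0}.\qed

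\end{document}
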